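# Hyperscaling relation between interfacial tension and correlation length in a three-dimensional mixture with long-range attraction

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Near a critical point the tension between two coexisting liquids vanishes and their correlation length diverges. Widom's relation $\mu=(d-1)\nu$ links the two exponents. In three dimensions it is supported by simulations, but we know of no proof for any mixture. We study a symmetric lattice mixture whose attraction decays as $r^{-3-s}$. For $1<s\le 3/2$ we prove that $\mu=2-1/s$ and $\nu=1/s$. Widom's relation therefore holds in three dimensions for the attraction $r^{-9/2}$, with $\mu=4/3$ and $\nu=2/3$, and fails for $1<s<3/2$. For $3/2<s<2$, where non-classical exponents are expected, we prove that the tension is at least a constant times $m^{4/(3-s)}$, with $m$ the order parameter. No scaling hypothesis is used, and the existence of the exponents is not assumed.

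## 1. INTRODUCTION

Wetting, nucleation and the coarsening of a separating mixture are all governed by the interfacial tension. Near a critical point this quantity is expected to lose its dependence on molecular detail [1]. Widom argued that a patch of interface one correlation length across carries a free energy of order $k_BT$ [2]. Mayoral and Gama Goicochea tested the resulting exponent relation by simulating mixtures of water and organic solvents [3]. They measured the two exponents separately and found agreement within their statistical errors. Precise Monte Carlo data also exist for the Ising model [4].

Much less has been proved. In two dimensions the relation follows from the exact solution [5]. In three, the rigorous bounds on the tension that we know are those of Bricmont, Lebowitz and Pfister [6, 7], reviewed in [8]. For an order-parameter exponent $1/2$ they give only $1\le\mu\le2$. Li, Mei and Xia recently proved hyperscaling relations for the nearest-neighbour model [9], but these concern the critical temperature itself and not the interface.

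Here we determine $\mu$ and $\nu$ independently for the long-range models of Fisher, Ma and Nickel [10]. The tension is bounded from below by weakening the tail of the attraction, and from above by heating nested layers around the interface. The first step uses a free-energy comparison in the manner of Biskup and Chayes [11]; treating long bonds one scale at a time is an idea used by Hutchcroft in percolation [12]. The second step extends a reflection argument of Duminil-Copin and Panis [13] to bonds that jump over the reflection plane.

## 2. MODELS AND METHODS

Let $\beta_c$ be the critical inverse temperature and $t=|\beta-\beta_c|$. The exponent of the tension is defined by

$$\sigma=t^{\mu+o(1)}.\tag{1}$$

The relation to be decided is

$$\mu=(d-1)\nu,\qquad d=3,\tag{2}$$

where $\nu$ is the exponent of the correlation length,

$$\xi=t^{-\nu+o(1)}.\tag{3}$$

Each site of $\mathbb Z^3$ holds one of two species, $\varphi_x=\pm1$. A configuration has weight $\exp(\sum_{\{x,y\}}I_{xy}\varphi_x\varphi_y+h\sum_x\varphi_x)$, with $h=0$ unless stated. The mixture has

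$$I_{xy}=\beta J(x-y),\qquad J(x)=|x|^{-3-s},\quad J(0)=0,\quad 1<s<2,\tag{4}$$

and $\beta_c/2\le\beta\le2\beta_c$. Other nonnegative couplings appear in the proofs. In the infinite-volume plus state, $m_x(I)=\langle\varphi_x\rangle$ and $G$ is the covariance of two spins. For translation-invariant couplings we write $m_I$, or $m$ for the mixture, and $\chi=\sum_xG(x)$.

Take the box $\Lambda=(-N,N]^3$. Let $Z^+$ be its partition function with all outside spins $+1$. Let $Z^\pm$ be the one with outside spins $+1$ for $x_1\ge1$ and $-1$ for $x_1\le0$. The tension $\sigma$, in units of $k_BT$, is the limit at $\beta_c+t$ of

$$\sigma_N(I)=(2N)^{-2}\ln(Z^+/Z^\pm)\ge0.\tag{5}$$

Our bounds hold for every limit point of this sequence.

Correlations in these models decay algebraically, so we use the following two lengths:

$$\xi=\frac1\chi\sum_x|x_1|G(x)\ \text{ at }\beta_c-t,\qquad \ell=\min\{n\ge1:\langle\varphi_0\varphi_{ne_1}\rangle\le2m^2\}\ \text{ at }\beta_c+t.\tag{6}$$

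The first is the first-moment correlation length of the mixed phase. The second belongs to the two-phase region. It is the distance at which the concentration excess around a molecule comes within a factor of two of its bulk value $m^2$.

Constants $c,C>0$ do not depend on $t$, and $\asymp$ means equality up to such constants. We use the Griffiths and FKG inequalities and the Gibbs variational principle [14], together with the following known facts.

**(a) Bulk exponents.** Below $\beta_c$ the susceptibility $\chi$ is finite and continuous, and it diverges at $\beta_c$. Above $\beta_c$ one has $m\ge ct^{1/2}$ [15]. For $s\le3/2$, Aizenman and Fernández [16] proved

$$m=t^{1/2+o(1)},\qquad \chi(\beta_c-t)=t^{-1+o(1)}.\tag{7}$$

**(b) Infrared bound.** Call $I$ *admissible* if, for $x\ne0$,

$$I(x)=\int_0^\infty w(q)\,q^{1+s}\,\frac{e^{-q|x|}}{|x|}\,dq,\tag{8}$$

with $w$ between two fixed positive constants. The couplings (4) correspond to constant $w$. Admissible couplings are reflection positive, so $\hat G(k)\le C|k|^{-s}$ for every $h\ge0$ [17]. The average spin in a cube of side $n$ thus has variance at most $Cn^{s-3}$. Moreover $G(ne_1)$ is nonincreasing, and $G(\|x\|_1e_1)\le G(x)\le G(\|x\|_\infty e_1)$ [18]. Together these give

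$$0\le G(x)\le C(1+|x|)^{s-3}.\tag{9}$$

**(c) Boundary conditions.** For every pair $\{x,y\}$ that meets $\Lambda$,

$$\big|\langle\varphi_x\rangle^+\langle\varphi_y\rangle^\pm-\langle\varphi_x\rangle^\pm\langle\varphi_y\rangle^+\big|\le\frac{\partial\ln(Z^+/Z^\pm)}{\partial I_{xy}}\le2\langle\varphi_x\rangle^+\langle\varphi_y\rangle^+.\tag{10}$$

The left inequality is due to Lebowitz [19]. The right one follows from the Ellis–Monroe inequalities [20].

**(d) Simon–Lieb inequality** [21]. On a finite graph with $h=0$ and $0\le I'\le I$,

$$\langle\varphi_x\varphi_y\rangle_I\le\langle\varphi_x\varphi_y\rangle_{I'}+\sum_{u,v}\langle\varphi_x\varphi_u\rangle_{I'}(I-I')_{uv}\langle\varphi_v\varphi_y\rangle_I.\tag{11}$$

Consequently, if $I'\le I\le CJ$ on $\mathbb Z^3$ and $I'\le\beta'J$ with $\beta'<\beta_c$, then

$$m_x(I)\le\sum_{u,v}G_{\beta'}(x-u)\,(I-I')_{uv}\,m_v(I).\tag{12}$$

**(e) Lee–Yang theorem** [22]. In a finite volume with free boundary, the magnetization per site divided by $h$ has the form $\sum_ja_j/(h^2+b_j)$ with $a_j,b_j>0$. By the Cauchy–Schwarz inequality, its reciprocal is increasing and concave in $h^2$. This passes to the infinite volume for $h>0$.

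We also need a new estimate on the spatial spread of correlations.

**Lemma 1.** *Let $1<s\le3/2$ and $\beta<\beta_c$. For all $n\ge1$,*

$$Q(n):=\sum_{|x_1|\ge n}G(x)\le C\chi^2n^{-s}.\tag{13}$$

Its proof, and short derivations of eqs. (10)–(12), are in the Supplementary Information (SI).

## 3. RESULTS AND DISCUSSION

**Theorem.** *If $1<s\le3/2$, then as $t\to0$*

$$\sigma=t^{2-1/s+o(1)},\qquad \xi=t^{-1/s+o(1)},\qquad \ell=t^{-1/(3-s)+o(1)}.\tag{14}$$

*If $3/2<s<2$, then*

$$\sigma\ge c\,m^{4/(3-s)}.\tag{15}$$

We treat the tension first and then the lengths.

**Lower bound on the tension.** Fix $\delta>3$ with $\delta\ge(3+s)/(3-s)$. The second condition is equivalent to $(\delta+1)s/3\le\delta-1$.

For admissible $I$ and $r\ge1$, let $K_r$ be half of the contribution of $q\le1/r$ to eq. (8), and put $I_r=I-K_r$. Then $K_r(x)\asymp r^{-2-s}/|x|$ for $0<|x|\le r$, and $K_r\asymp J$ for $|x|\ge r$. Hence

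$$\epsilon_r:=\sum_xK_r(x)\asymp r^{-s},\qquad\sum_x|x_1|K_r(x)\asymp r^{1-s},\qquad\sum_{x\neq0}K_r(x)|x|^{s-3}\le Cr^{-3}.\tag{16}$$

Let $F_I(\rho)$ be the free energy per site at mean spin $\rho\in[0,1)$. It is constant on $[0,m_I]$. Above $m_I$ its derivative is the field $h_I(\rho)$ that produces the mean $\rho$. We claim that

$$0\le F_{I_r}(\rho)-\tfrac12\epsilon_r\rho^2-F_I(\rho)\le Cr^{-3},\tag{17}$$

where the left inequality holds for all $\rho$ and the right one for $\rho\ge m_I$.

For the left inequality, use the equilibrium state of $I_r$ with mean $\rho$ as a trial state for $I$. It satisfies $\langle\varphi_0\varphi_x\rangle\ge\rho^2$ by FKG. For the right inequality, use the plus state of $I$ with mean $\rho$ as a trial state for $I_r$. There $\langle\varphi_0\varphi_x\rangle=\rho^2+G(x)$, and eqs. (9) and (16) bound the error.

**Lemma 2.** *There are constants $c,A$ such that every admissible $I$ satisfies*

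$$h_I(\rho)\ge c\rho^\delta\qquad\text{for }Am_I<\rho<1.\tag{18}$$

*Proof.* On $(m_I,1)$ put

$$e(\rho)=h_I(\rho)/\rho\ge0,\qquad E(\rho)=h_{I_r}(\rho)/\rho-\epsilon_r.$$

Both are continuous and nondecreasing by (e). The mean spin is at most $\tanh(h+\sum_xI(x))$, so there is a fixed $\rho_0<1$ with $h_I(\rho_0)\ge1$. Fix $\kappa\in(0,1)$ with $(1+\kappa)\rho_0<1$.

By eq. (17), the integral of $\rho\,(E-e)$ over any subinterval is $O(r^{-3})$. Monotonicity then gives, for $m_I<\rho\le\rho_0$,

$$e(\rho)\le E((1+\kappa)\rho)+\frac{C}{r^{3}\rho^{2}},\qquad E(\rho)\le e((1+\kappa)\rho)+\frac{C}{r^{3}\rho^{2}}.\tag{19}$$

Choose $\theta<1$ with $\theta^{\delta-3}\le1/160$. We show that, for a small fixed $\lambda$, the inequality $e(\rho)\ge D:=\lambda\rho^{\delta-1}$ passes from $\rho\le\rho_0$ to $\theta\rho$ whenever $\theta\rho>8m_I$.

Define $r$ by $r^{-3}=\zeta\theta^4\rho^2D$. Take the constant $\zeta$ so small that the errors in eq. (19) are at most $\Delta=\theta^2D/320$ at all arguments $\ge\theta\rho/8$. With $\rho_1=\theta\rho/4$ and $\rho_2=\theta\rho/2$, we get

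$$E((1+\kappa)\rho)\ge D/2,\qquad E(\rho_1)\ge-\Delta,\qquad e(\theta\rho)\ge E(\rho_2)-\Delta.$$

Also $\epsilon_r\ge c(\zeta\theta^4\lambda)^{s/3}\rho^{\delta-1}$. Since $s<3$, this exceeds $10D$ when $\lambda$ is small.

Suppose that $E(\rho_2)<D/2$. Then $E(\rho_3)=D/2$ for some $\rho_3\in(\rho_2,2\rho)$. Each field $H_i=h_{I_r}(\rho_i)=\rho_i(\epsilon_r+E(\rho_i))$ lies within 5% of $\epsilon_r\rho_i$, so

$$\omega:=\frac{H_2^2-H_1^2}{H_3^2-H_1^2}\ge\frac{\theta^2}{40}.$$

By (e), $E$ is concave as a function of the squared field. Therefore

$$E(\rho_2)\ge(1-\omega)E(\rho_1)+\omega E(\rho_3)\ge\theta^2D/80-\Delta.$$

The same bound is immediate if $E(\rho_2)\ge D/2$. In both cases $e(\theta\rho)\ge\theta^2D/160\ge\lambda(\theta\rho)^{\delta-1}$, as claimed.

Iterating from $\rho_0$ and using the monotonicity of $e$ gives eq. (18). ∎

Now let $I=(\beta_c+t)J$, and define $R$ by $R^{-s}=\zeta'm^{\delta-1}$ with $\zeta'$ small. The couplings $I_R$ are again admissible. Write $m'$ for their order parameter.

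Since $F_I(m)=F_I(0)$, eq. (17) gives

$$F_{I_R}(m)-F_{I_R}(0)\le\tfrac12\epsilon_Rm^2+CR^{-3}\le C\zeta'm^{\delta+1}.$$

If $m'\le m/(2A)$, integrating eq. (18) from $m/2$ to $m$ would make the left side at least $cm^{\delta+1}$. This is impossible for small $\zeta'$. Thus $m'\ge cm$: halving the tail does not destroy the separation of the phases.

We next restore the tail along $I_R+uK_R$, $0\le u\le1$, adapting the argument of [7]. Throughout, $\langle\varphi_x\rangle^+\ge m'$. By eq. (10), the derivative of $\ln(Z^+/Z^\pm)$ with respect to $I_{xy}$ is at least $m'^2|g_x-g_y|$, where $g_x=\langle\varphi_x\rangle^\pm/\langle\varphi_x\rangle^+$.

Fix a vector $v$ with $0<v_1\le N$. The points $x\in\Lambda$ with $-v_1<x_1\le0$ lie on $(2N)^2v_1$ distinct lines $x+\mathbb Zv$. Along each line $g$ goes from $-1$ to $1$, and it changes only on pairs that meet $\Lambda$. Summing over lines and over $v$, and integrating in $u$, gives

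$$\sigma_N(I)\ge2m'^2\sum_{0<v_1\le N}v_1K_R(v).$$

By eq. (16),

$$\sigma\ge cm^2R^{1-s}\ge c\,m^{2+(\delta-1)(s-1)/s}.\tag{20}$$

For $s>3/2$, the choice $\delta=(3+s)/(3-s)$ proves eq. (15). For $s\le3/2$, every $\delta>3$ is allowed. With $m\ge ct^{1/2}$ this gives $\sigma\ge t^{2-1/s+o(1)}$.

**Upper bound on the tension.** Let $s\le3/2$ and $\beta=\beta_c+t$. Consider couplings $I'\le I\le\beta J$ that are invariant under translations parallel to the interface. Integrating the right side of eq. (10) gives

$$\limsup_N\,[\sigma_N(I)-\sigma_N(I')]\le2\sum\nolimits^*(I-I')_{xy}\,m_x(I)\,m_y(I).\tag{21}$$

Here $\sum^*$ runs over pairs modulo those translations, and we assume $\sum^*(I-I')_{xy}<\infty$. To take the limit, note that each class has at most $2(2N)^2$ pairs meeting $\Lambda$. All but $o(N^2)$ of them are far from the boundary, where the magnetizations converge uniformly. Dominated convergence then applies.

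Set

$$\mathcal L=\max\Big\{1,\sup_{t\le u\le\beta_c/2}u\,\chi(\beta_c-u)\Big\},$$

so that $\mathcal L=t^{o(1)}$ by eq. (7). For a large constant $B$, define

$$R=(B\mathcal L^2/t)^{1/s},\qquad R_k=2^{-k}R,\qquad t_k=2^{ks}t,\qquad\beta_k=\beta_c-t_k.$$

The index runs over $0\le k\le n$, where $n$ is the largest index with $t_n\le\beta_c/2$. Then $t_kR_k^s=B\mathcal L^2$ and $R_k\ge1$.

Let $z(x)=|x_1-\frac12|$. Start from $I^{-1}=\beta J$. Obtain $I^k$ from $I^{k-1}$ by setting the coupling to $\beta_kJ$ on every pair that has an endpoint with $z\le R_k$. We claim that

$$m_x(I^k)\le2m\,\psi_k(x),\qquad\psi_k(x)=\min\{1,\max(z(x),R_k)/R\}.\tag{22}$$

Let $\Theta=\sup_xm_x(I^k)/(m\psi_k(x))$, which is finite. If $z(x)>R/2$, the ratio is at most 2 by Griffiths' inequality. Otherwise take the largest $j\le k$ with $z(x)\le R_j/2$. Then $\psi_k(x)\ge2^{-j}/4$.

Apply eq. (12) with $I'=\min(I^k,\beta_jJ)$. The difference $I^k-I'$ is at most $2t_jJ$, and it vanishes unless both endpoints have $z>R_j$. If $z(u)>R_j$, then $|u_1-x_1|\ge z(u)/2>R_j/2$. Because $s>1$, we also have $\sum_vJ(u-v)\psi_k(v)\le Cz(u)/R$. Lemma 1 therefore gives

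$$m_x(I^k)\le\frac{C\Theta m\,t_j}{R}\sum_{|y_1|>R_j/2}|y_1|G_{\beta_j}(y)\le\frac{C\Theta m\,t_j\,\chi(\beta_j)^2R_j^{1-s}}{R}\le\frac{C\Theta m\,2^{-j}}{B}.$$

For large $B$ this shows $\Theta\le\max(2,\Theta/2)$, which proves eq. (22).

Passing from $I^{k-1}$ to $I^k$ lowers couplings by at most $2t_kJ$ on pairs touching a layer of thickness $O(R_k)$. By eq. (22), $m_x(I^{k-1})\le4m\psi_k(x)$; for $k=0$ this is Griffiths' inequality. By eq. (21), the step lowers the tension by at most

$$Cm^2t_kR_k4^{-k}=Cm^2tR\,2^{k(s-3)},$$

which is summable in $k$.

Finally, delete all bonds that cross the plane $x_1=\frac12$. Reversing the spins on one side shows that then $Z^+=Z^\pm$. Crossing bonds with $|x_1-y_1|=r$ have total coupling at most $Cr^{-s}$ per unit area, and both of their endpoints have $z\le r$. The deletion thus lowers the tension by at most

$$Cm^2\sum_{r\ge1}r^{-s}\big[\min(1,r/R)^2+4^{-n}\big]\le Cm^2(R^{1-s}+t)\le Cm^2tR.$$

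Adding all the steps,

$$\sigma\le Cm^2\,t^{1-1/s}\mathcal L^{2/s}=t^{2-1/s+o(1)}.\tag{23}$$

**The correlation lengths.** Let $s\le3/2$ and $\beta<\beta_c$, and put $r=\chi^{1/s}$. Lemma 1 gives

$$\xi=\chi^{-1}\sum_{n\ge1}Q(n)\le\sum_{n\ge1}\min(1,C\chi n^{-s})\le Cr.$$

Take a large constant $M$ and suppose that $r\ge M$. By eq. (9), the sites with $\|x\|_\infty<r/M$ contribute at most $\chi/4$ to $\chi$. By Lemma 1, so do those with $\|x\|_\infty\ge Mr$. At least half of $\chi$ therefore comes from the shell in between. By cubic symmetry $\xi\ge cr$, and so

$$\xi\asymp\chi^{1/s}=t^{-1/s+o(1)}.\tag{24}$$

The shell has at most $Cr^3$ sites. When $n=r/M$ is an integer, (b) thus gives $G(ne_1)\ge cn^{s-3}$. Every large $n$ occurs for some $\beta<\beta_c$, by (a). Griffiths' inequality and eq. (9) then give, for all $\beta>\beta_c$ and $n\ge1$,

$$cn^{s-3}\le\langle\varphi_0\varphi_{ne_1}\rangle\le m^2+Cn^{s-3}.\tag{25}$$

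Hence $\ell\asymp m^{-2/(3-s)}$, and eq. (7) completes the proof of the theorem. ∎

**Comparison of the exponents.** At $s=3/2$ both lengths have exponent $\nu=2/3$, while $\mu=4/3$. Thus eq. (2) holds with either length, and $\sigma\xi^2=t^{o(1)}$.

For $1<s<3/2$ it fails with both lengths, since

$$\sigma\xi^2=t^{-(3-2s)/s+o(1)},\qquad\sigma\ell^2=t^{-(3-2s)(s-1)/(s(3-s))+o(1)}.$$

For $3/2<s<2$, eq. (15) gives $\sigma\ge ct^{2/(3-s)}$, improving the bound $\sigma\ge ct^2$ that follows from [7]. If the left inequality in eq. (25) remains true there, eq. (15) becomes the hyperscaling inequality $\sigma\ell^2\ge c$. That input is predicted up to a threshold slightly below $s=2$ [23], and its analogue is proved for a $\varphi^4$ model with $s$ slightly above $3/2$ [24]. We have not proved it for the present mixture.

## 4. CONCLUSIONS

We have determined the exponents of the tension and of the correlation length for a family of three-dimensional mixtures, without assuming any relation between them. Widom's relation holds for the attraction $r^{-9/2}$ and fails for every slower power in the family. Its validity in three dimensions therefore depends on the range of the forces.

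Two limitations remain. The case $s=3/2$ is marginal, and logarithmic corrections to $\sigma\xi^2$ are not resolved here. Also, the liquids simulated in [3] are expected to belong to the short-range Ising class, for which this work does not prove eq. (2). In the non-classical range $3/2<s<2$ we obtain only the lower bound (15).

## SUPPLEMENTARY INFORMATION

**Right inequality in eq. (10).** The derivative equals $\langle\varphi_x\varphi_y\rangle^+-\langle\varphi_x\varphi_y\rangle^\pm$. Take independent replicas $\varphi^1,\varphi^2$ with plus boundary and $\varphi^3,\varphi^4$ with mixed boundary. Use the orthogonal combinations of [20],

$$\tfrac12(\varphi^1+\varphi^2\pm(\varphi^3+\varphi^4)),\qquad\tfrac12(\varphi^3-\varphi^4\pm(\varphi^1-\varphi^2)).$$

All their joint single-site moments are nonnegative. The boundary fields act only on the first two, with nonnegative coefficients. Expanding the weight shows that the last two, taken at $x$ and $y$ respectively, have nonnegative correlation. This says that the mixed-boundary covariance is at least the plus covariance. Since $|\langle\varphi_x\rangle^\pm|\le\langle\varphi_x\rangle^+$, the inequality follows.

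**Equations (11) and (12).** Treat $I-I'$ as additional parallel edges. Take a current for $I$ with sources $x,y$ and a sourceless current for $I'$. By the switching lemma [25], the difference of the two correlations is the normalized weight of the event that their sum does not join $x$ to $y$ through $I'$-edges.

On this event, parity forces an occupied additional edge $uv$ to leave the $I'$-cluster of $x$, with $u$ in the cluster. Removing one unit of current from it costs a factor at most $(I-I')_{uv}$. Switching the sources $x,u$ then gives eq. (11).

For eq. (12), merge the exterior of $\Lambda$ into the vertex $y$ and set $I'=0$ on its edges. These edges contribute at most $\sum_{u\in\Lambda,v\notin\Lambda}G_{\beta'}(x-u)I_{uv}$, which vanishes as $N\to\infty$.

**Proof of Lemma 1.** Work first in $\Lambda$ with free boundary. Let $H=\{u\in\Lambda:u_1\ge1\}$ and $\bar u=(1-u_1,u_2,u_3)$. For $u,v\in H$ write $\varphi_u^1=\varphi_u$ and $\varphi_u^2=\varphi_{\bar u}$, and put

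$$b_{uv}=\beta J(u-\bar v),\qquad a_{uv}=\beta J(u-v)-b_{uv}\ge0\quad(u\ne v).$$

Up to a constant, the logarithm of the weight is

$$\sum_{\{u,v\}}a_{uv}\sum_i\varphi_u^i\varphi_v^i+\frac12\sum_{u,v}b_{uv}\sum_{i,j}\varphi_u^i\varphi_v^j.$$

Expand the exponential. Each term is a multigraph $\mathcal M$ on $H$, with a label in $\{1,2\}$ on each $a$-edge and on each end of each $b$-edge. Let $\partial\mathcal M$ be its set of odd-degree vertices. Call a component *plain* if it has no $b$-edge, and let $S$ be the set of vertices in plain components, including isolated vertices.

Insert the spins $\varphi^1$ on a set $X^1$ and $\varphi^2$ on a set $X^2$. Summing over spins imposes linear equations modulo 2 on the labels. Labelling everything 1 solves them for $(X^1,X^2)=(\partial\mathcal M,\emptyset)$. Relabelling an $a$-edge $uv$ changes both sets by $\{u,v\}$, and relabelling a $b$-end at $u$ changes both by $\{u\}$. A solution therefore exists exactly when:

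- $X^1\triangle X^2=\partial\mathcal M$, and
- $X^2$ meets each plain component in an even number of points.

When solutions exist, their number depends only on $\mathcal M$ and factorizes over its components.

Let $W$ be the resulting weight on multigraphs, divided by the partition function. Restricted to $\partial\mathcal M=\emptyset$, it is a probability measure $\mathbb P$. The two conditions above give

$$\mathbb P(v\notin S)=\langle\varphi_v\varphi_{\bar v}\rangle,$$

$$\mathcal D(x,u):=\langle\varphi_x\varphi_u\rangle-\langle\varphi_x\varphi_{\bar u}\rangle=W[\partial\mathcal M=\{x\}\triangle\{u\},\,u\in S]\ge0.$$

Let $G_S(x,u)$ be the correlation for couplings $a$ on $S$, taken to be zero unless $x,u\in S$. Given $S$, the sum over the plain components is the expansion of two independent copies of that model. Placing sources at $x,u\in S$ multiplies this sum by $G_S(x,u)$. Hence

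$$\mathbb E\,G_S(x,u)=\mathcal D(x,u),\qquad\mathbb E[G_S(x,u)\mathbf 1_{v\notin S}]\le\mathcal D(x,u)\,G(v-\bar v).$$

For the inequality, place the sources and fix the plain component containing $x$ and $u$. The rest of $\mathcal M$ is the sourceless expansion with this component and its mirror image removed. The probability that $v\notin S$ is then zero or the correlation of $v$ and $\bar v$ in that smaller system. It is at most $G(v-\bar v)$ by Griffiths' inequality.

When $x\in S$, apply eq. (11) with $I'=a$ on $S$ and $I'=0$ elsewhere, and sum over $y\in\Lambda$. The total coupling removed at $u\in S$ is at most

$$2\sum_{v\in H}b_{uv}+\sum_{v\in H\setminus S}\beta J(u-v).$$

When $x\notin S$, bound the sum over $y$ by $\chi$. Averaging over $S$ gives

$$\sum_{y\in\Lambda}\langle\varphi_x\varphi_y\rangle\le\chi\,G(x-\bar x)+\sum_{u\in H}\mathcal D(x,u)\,[1+\chi U(u)],$$

where

$$U(u)=2\sum_{v\in H}b_{uv}+\sum_{v\in H}\beta J(u-v)\,G(v-\bar v).$$

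Since $3-s\ge s$, eq. (9) gives $G(v-\bar v)\le Cv_1^{-s}$, and so $U(u)\le Cu_1^{-s}$. This is where $s\le3/2$ is needed.

Let $N\to\infty$, using dominated convergence. In the limit $\chi-\sum_{u\in H}\mathcal D(x,u)=Q(x_1)$. With $P(k)=\sum_{y_1=k}G(y)$, we obtain for $k\ge1$

$$Q(k)\le C\chi k^{-s}+C\chi\sum_{l\ge1}[P(k-l)-P(k+l-1)]\,l^{-s}.$$

Multiply by $f(k)=\min(k-\frac12,n)$ and sum over $k\ge1$. Extend $f$ to $\mathbb Z$ by $f(1-k)=-f(k)$. The bracket then sums to $(P*f)(l)$. This function is antisymmetric about $\frac12$, is $\chi$-Lipschitz, and is bounded by $\chi n$. It is therefore at most $\chi\min(l,n)$.

Since $Q$ is nonincreasing and $\chi\ge1$,

$$\tfrac12n^2Q(n)\le C\chi^2\sum_{l\ge1}\min(l,n)\,l^{-s}\le C\chi^2n^{2-s}.\qquad∎$$
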